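\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\ones{{\mathbf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}

\begin{document}

\title{An Upper Bound Theorem for 0/1-Polytopes via Gale Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $0/1$-polytope is the convex hull of a set of vertices of the unit cube. We determine, up to a factor $1+o(1)$, the logarithm of the largest number of facets of a $d$-dimensional $0/1$-polytope with at most $N$ vertices, uniformly in $N$. Up to $N=d^2$ the answer is the same as for arbitrary polytopes, so that McMullen's upper bound theorem is asymptotically sharp for $0/1$-polytopes. From $N=d^2$ on, the maximum is $(d\log N)^{(1/2+o(1))d}$. The extremal polytopes are explicit. Their vertices come from combinatorial designs in hypercube graphs, and their facets are counted as positive circuits of the Gale dual.
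\end{abstract}

\maketitle

\section{Introduction}

A \emph{$0/1$-polytope} is the convex hull of a subset of $\{0,1\}^d$. These polytopes encode the feasible solutions of combinatorial optimization problems, and the number of facets is the length of the shortest description by linear inequalities. For polytopes with arbitrary real vertices, the largest possible number of facets is given by the upper bound theorem of McMullen \cite{McM}: a $d$-polytope with at most $N$ vertices has at most
\[
\Phi(d,N):=\binom{N-\lceil d/2\rceil}{N-d}+\binom{N-\lfloor d/2\rfloor-1}{N-d}
\]
facets, and cyclic polytopes attain this bound. Cyclic polytopes are usually realized with enormous coordinates. It is therefore natural to ask, as Fukuda does in \cite{Fuk}, how many facets a $0/1$-polytope in $\RR^d$ with $N$ vertices can have.

In this paper we answer this question on the logarithmic scale. Let $f(d,N)$ be the largest number of facets of a $d$-dimensional $0/1$-polytope in $\RR^d$ with at most $N$ vertices. We prove in Theorem~\ref{thm:main} that, as $d\to\infty$ and uniformly for $d<N\le 2^d$,
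\begin{equation}\label{eq:main}
\log f(d,N)=(1+o(1))\min\Bigl\{\log\Phi(d,N),\ \frac d2\log(d\log N)\Bigr\}.
\end{equation}
Logarithms are natural unless a base is shown. Table~\ref{tab:ranges} spells out the formula. On this scale, restricting to $0/1$ coordinates costs nothing until $N$ reaches $d^2$. At that point there are already $0/1$-polytopes with $d^{(1/2-o(1))d}$ facets, and the exponent then stays at $1/2$ until $\log N$ becomes a power of $d$. For $N\le d^{2-\gamma}$ with $\gamma>0$ fixed, we prove the finer estimate $f(d,N)\ge e^{-d/2-o(d)}\Phi(d,N)$ in Theorem~\ref{thm:fine}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$N$ & $\log f(d,N)\sim$ & construction\\ \hline
$d+m$, \ $1\le m=o(d)$ & $m\log(d/m)$ & free sums of simplices\\
$(1+\mu)d$, \ $\mu>0$ & $\psi(\mu)\,d$ & moment curve blocks\\
$d^{1+\alpha}$, \ $0<\alpha\le1$ & $\frac{\alpha}{2}\,d\log d$ & moment curve blocks\\
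$d^2\le N\le\exp(d^{o(1)})$ & $\frac12\,d\log d$ & moment curve blocks\\
$\exp(d^{\beta})$, \ $0<\beta<1$ & $\frac{1+\beta}{2}\,d\log d$ & grid blocks
\end{tabular}
\medskip
\caption{The ranges in \eqref{eq:main}. Here $\psi(\mu)=(\mu+\frac12)\log(\mu+\frac12)-\mu\log\mu+\frac12\log2$.}
\label{tab:ranges}
\end{table}

Babecki and Thomas \cite{BT} used Gale duality to identify the minimal positively weighted designs in a regular graph with the facets of an eigenpolytope, and they bounded the number of such designs by McMullen's theorem. Our count can be phrased on the design side of this correspondence. We produce many nonnegative weight vectors of minimal support, and each of them certifies a facet. The vertices of our polytopes can be described in terms of the main example of \cite{BT}, the hypercube graph. They are tuples of indicator vectors of combinatorial designs that average all eigenspaces above a given level. Modulo the lower eigenspaces, these $0/1$-vectors behave like integer vectors with entries of size about $\sqrt d$. This is enough room to place a moment curve or a grid at almost every level.

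Earlier work has concentrated on $f(d,2^d)$, where the number of vertices is unrestricted; see the lectures of Ziegler \cite{Zie}. Kortenkamp, Richter-Gebert, Sarangarajan and Ziegler \cite{KRSZ} gave exponential lower bounds using free sums. Fleiner, Kaibel and Rote \cite{FKR} proved the upper bound $30(d-2)!$ for large $d$. B\'ar\'any and P\'or \cite{BP} found the first superexponential lower bound by studying random $0/1$-polytopes. Gatzouras, Giannopoulos and Markoulakis \cite{GGM} strengthened it, showing that $f(d,N)\ge(c\log N/\log d)^{d/2}$ for $d^{C}\le N\le\exp(cd/\log d)$ with absolute constants $c,C>0$. Friedland \cite{Fri} has recently removed the logarithmic loss from the resulting bound on $f(d,2^d)$. Castillo and Ferroni \cite{CF} then constructed $0/1$-polytopes with at least $(d-\lceil2\log_2d\rceil-1)!$ facets. This settles the case $N=2^d$ of \eqref{eq:main}, with a much better error term than ours. By Proposition~\ref{prop:width} below, any $0/1$-polytope with that many facets has $\exp(d^{1-o(1)})$ vertices.

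Much less was known for smaller $N$, although Kaibel and Mechtel \cite{KM} point out that many polytopes from combinatorial optimization have subexponentially many vertices. Their paper studies the \emph{fewest} facets possible for given $d$ and $N$. For $N=d^3$, say, the known upper bounds on $\log f(d,N)$ have order $d\log d$, while we know of no earlier construction that gives more than $O(d\log\log d)$. The upper bound in \eqref{eq:main} follows from standard tools. The content of this paper is the matching lower bound.

Section~\ref{sec:designs} sets up the dictionary between facets and designs, treats polytopes with very few vertices, and proves the upper bounds. In Section~\ref{sec:blocks} we prove a structure theorem that converts a small integer system of inequalities, which we call a block, into a $0/1$-polytope with many facets. That section ends with a discussion of where its ingredients come from. Section~\ref{sec:families} describes two families of blocks, and Section~\ref{sec:count} uses them to prove \eqref{eq:main}.

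\section{Facets and Designs: Definitions and Examples}\label{sec:designs}

\subsection{Gale duality}
Let $V=(v_1,\dots,v_N)$ be a list of points that affinely span $\RR^d$, with repetitions allowed. Let $U^*$ be the matrix with columns $(1,v_i)$, and let $U$ be a matrix whose rows are a basis of the nullspace of $U^*$. The columns of $U$ form the \emph{Gale dual} of $V$. Since $\ker U$ is the row space of $U^*$,
\[
\ker U=\{(F(v_1),\dots,F(v_N)) : F \text{ is an affine function on }\RR^d\}.
\]

\begin{definition}
A \emph{design} of $V$ is a nonzero vector $w\in\ker U$ with $w\ge0$. It is \emph{minimal} if it is a circuit of $U$, that is, if no nonzero vector in $\ker U$ has strictly smaller support.
\end{definition}

The name is borrowed from \cite{BT}. If the rows of $U$ span a collection of nontrivial eigenspaces of a connected regular graph, then the designs of $V$ are, up to scaling, the weight vectors of the positively weighted graphical designs that average those eigenspaces. In that case $\conv(V)$ is the eigenpolytope of the remaining eigenspaces.

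\begin{theorem}[Gale duality; {\cite[Section 5.4]{Gru}, \cite[Section 3]{BT}}]\label{thm:gale}
A set $W\subseteq[N]$ is the support of a minimal design of $V$ if and only if $[N]\setminus W$ indexes exactly the points of $V$ on some facet of $\conv(V)$.
\end{theorem}

We will recognize minimal designs as follows.

\begin{lemma}\label{lem:minimal}
Call an affine function $F$ \emph{rigid} on $V$ if it is nonnegative and not identically zero on $V$, and if every affine function that vanishes at all zeros of $F$ in $V$ is a multiple of $F$. If there are $\tau$ pairwise non-proportional rigid functions on $V$, then $\conv(V)$ has at least $\tau$ facets.
\end{lemma}

\begin{proof}
If $F$ is rigid, then $w=(F(v_i))_i$ is a design, and every vector of $\ker U$ supported inside the support of $w$ is a multiple of $w$. So $w$ is minimal, and non-proportional rigid functions give different supports. Now apply Theorem~\ref{thm:gale}.
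\end{proof}

The function $f(d,N)$ is defined for every $N>d$ and is nondecreasing in $N$. A pyramid over a $0/1$-polytope is again a $0/1$-polytope, with one more dimension, vertex and facet. Hence
\begin{equation}\label{eq:pyramid}
f(d+1,N+1)\ge f(d,N).
\end{equation}

\subsection{Very few vertices}
When $N-d$ is small, we can write down the Gale dual directly. The polytopes below are free sums of simplices; free sums were first used in this context in \cite{KRSZ}.

\begin{proposition}\label{prop:few}
If $1\le m\le d/2$, then $f(d,d+m)\ge(d/m)^m$.
\end{proposition}

\begin{proof}
Let $\ell=\lfloor d/m\rfloor\ge2$, and partition $[m\ell]$ into sets $I_1,\dots,I_m$ of size $\ell$. The $i$th \emph{group} consists of the $\ell+1$ points $e_j$ for $j\in I_i$ and $\ones-\sum_{j\in I_i}e_j$. Let $V$ be the union of the groups. Every group has barycenter $\ones/(\ell+1)$, whose coordinate sum $m\ell/(\ell+1)$ is not $1$. The affine hull of $V$ contains this point and all the $e_j$, so it is $\RR^{m\ell}$.

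An affine function has the same sum over every group. The vectors with equal group sums form a space of dimension $m(\ell+1)-(m-1)=m\ell+1$, so this space is all of $\ker U$. The indicator vector of any choice of one point from each group is therefore a minimal design. By Theorem~\ref{thm:gale}, $f(m\ell,m\ell+m)\ge(\ell+1)^m\ge(d/m)^m$, and \eqref{eq:pyramid} finishes the proof.
\end{proof}

\begin{example}
For $m=\ell=2$ the two groups are $\{e_1,e_2,e_3+e_4\}$ and $\{e_3,e_4,e_1+e_2\}$. The Gale dual is $U=[\,1\ \ 1\ \ 1\ \ {-1}\ \ {-1}\ \ {-1}\,]$, which has nine positive circuits. Thus $f(4,6)=9=\Phi(4,6)$. \qed
\end{example}

\subsection{Upper bounds}
Put $m=N-d$ and $\delta=\lfloor d/2\rfloor$. The first summand of $\Phi(d,N)$ is $\binom{\delta+m}{m}$ and the second is no larger, so
\begin{equation}\label{eq:ubt}
f(d,N)\le\Phi(d,N),\qquad \binom{\delta+m}{m}\le\Phi(d,N)\le2\binom{\delta+m}{m}.
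\end{equation}
Since $\binom{\delta+m}{m}\le(eN/\delta)^{\delta}$, we also have
\begin{equation}\label{eq:ubt2}
\log\Phi(d,N)\le\frac d2\log\frac{2eN}{d}+O(1).
\end{equation}

The second upper bound combines two known ideas. Facets of lattice polytopes can be counted by volume \cite{FKR}, and polytopes with few vertices have small volume \cite{BF,CP}.

\begin{proposition}\label{prop:width}
For all $N>d\ge1$ we have $f(d,N)\le(225\,d\log N)^{d/2}$.
\end{proposition}

\begin{proof}
Let $P$ be a $d$-dimensional $0/1$-polytope with at most $N$ vertices. On each facet choose $d$ affinely independent vertices. Their average lies in the relative interior of the facet, so their sum is a point of $dP\cap\ZZ^d$ that determines the facet. Hence the number of facets is at most the volume of $Z=dP+[0,1]^d$.

Let $g$ be a standard Gaussian vector in $\RR^d$ and let $\omega_d$ be the volume of the unit ball. Urysohn's inequality \cite[Chapter 1]{Pis} states that
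\[
\vol(Z)^{1/d}\le\omega_d^{1/d}\,\frac{\EE\max_{z\in Z}g\cdot z}{\EE\|g\|_2}.
\]
We have $\omega_d^{1/d}\le\sqrt{2\pi e/d}$ and $\EE\|g\|_2\ge\EE\|g\|_1/\sqrt d=\sqrt{2d/\pi}$. The maximum of at most $N$ centered Gaussians of variance at most $d$ has expectation at most $\sqrt{2d\log N}$. So the numerator is at most $d\sqrt{2d\log N}+d$, and
\[
\vol(Z)^{1/d}\le\pi\sqrt e\,\bigl(\sqrt{2d\log N}+1\bigr)\le15\sqrt{d\log N}.\qedhere
\]
\end{proof}

\begin{remark}
The characters of $\ZZ_2^n$ form a $\pm1$-valued eigenbasis for any connected Cayley graph of this group, so its eigenpolytopes are affinely equivalent to $0/1$-polytopes. Suppose the eigenspaces that are not averaged have total dimension $d\ge1$. Then Proposition~\ref{prop:width} shows that there are at most $(156\,dn)^{d/2}$ minimal positively weighted designs. When $d$ is much smaller than $2^{n/2}$, this improves the bound that \cite{BT} derives from McMullen's theorem.
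\end{remark}

\section{Blocks and the Eigenspaces of Hypercubes}\label{sec:blocks}

The construction has two steps. We first show that inequalities with $0/1$ normals and large integer right-hand sides can be simulated by a $0/1$-polytope. We then use the hypercube to simulate integer normals as well.

\subsection{Integer heights}

\begin{lemma}\label{lem:heights}
Let $u_1,\dots,u_n\in\{0,1\}^D$, let $b\ge1$, and let $\eta_1,\dots,\eta_n$ be integers in $[0,2^b)$. Suppose that the polyhedron
\[
\Pi=\{\xi\in\RR^D:\xi\cdot u_i\le\eta_i\text{ for all }i\}
\]
has at least $\tau\ge1$ vertices. Then $f(D+3b,\,n+3b+1)\ge\tau$.
\end{lemma}

\begin{proof}
Write the points of $\RR^{D+3b}$ as $(u,z,p,q)$ with $u\in\RR^D$ and $z,p,q\in\RR^b$. Denote the last $3b$ unit vectors by $\mathbf z_j,\mathbf p_j,\mathbf q_j$ for $0\le j<b$. Let $V$ consist of the following $n+3b+1$ points:
\begin{enumerate}
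\item the points $(u_i,z^{(i)},0,0)$, where $z^{(i)}\in\{0,1\}^b$ satisfies $\sum_j2^jz^{(i)}_j=\eta_i$;
\item the origin, the points $\mathbf z_j+\mathbf p_j$ and $\mathbf z_j+\mathbf q_j$ for $0\le j<b$, and the points $\mathbf z_{j+1}+\mathbf p_j+\mathbf q_j$ for $0\le j<b-1$;
\item the point $\mathbf z_0$.
\end{enumerate}
For a vertex $\xi$ of $\Pi$, set
\[
F_\xi(u,z,p,q)=\sum_{j=0}^{b-1}2^j(z_j-p_j-q_j)-\xi\cdot u.
\]
This function takes the values $\eta_i-\xi\cdot u_i\ge0$ on the points in (1), the value $0$ on the points in (2), and the value $1$ at $\mathbf z_0$.

Suppose an affine function $F$ vanishes at all zeros of $F_\xi$ in $V$, and put $\lambda=F(\mathbf z_0)$. The points in (2) force $F$ to be linear, with $F(\mathbf p_j)=F(\mathbf q_j)=-F(\mathbf z_j)$ and $F(\mathbf z_{j+1})=2F(\mathbf z_j)$. Hence $F-\lambda F_\xi$ is a linear function of $u$ alone. It vanishes at every $u_i$ with $\xi\cdot u_i=\eta_i$, and these $u_i$ span $\RR^D$ because $\xi$ is a vertex. Therefore $F=\lambda F_\xi$.

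In particular, an affine function that vanishes on all of $V$ is zero, so $V$ affinely spans $\RR^{D+3b}$. The functions $F_\xi$ are rigid on $V$. They are pairwise non-proportional, since they are distinct and all equal $1$ at $\mathbf z_0$. The claim follows from Lemma~\ref{lem:minimal}.
\end{proof}

\subsection{Designs with a prescribed leading coefficient}
Let $Q_s$ be the graph of the $s$-cube, with vertex set $\{0,1\}^s$. For $S\subseteq[s]$ let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. The functions $\chi_S$ form a basis of $\RR^{\{0,1\}^s}$, and those with $|S|=j$ span an eigenspace $\Lambda_j$ of $Q_s$.

\begin{lemma}\label{lem:junta}
Let $S\subseteq[s]$ be nonempty, and let $t$ be an integer with $|t|\le2^{|S|-1}$. There is a function $g_{S,t}:\{0,1\}^s\to\{0,1\}$ of the form
\[
g_{S,t}=t\,\frac{\chi_S}{2^{|S|}}+\sum_{S'\subsetneq S}c_{S'}\frac{\chi_{S'}}{2^{|S'|}},\qquad\text{where }\sum_{S'\subsetneq S}|c_{S'}|\le3^s.
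\]
\end{lemma}

\begin{proof}
The character $\chi_S$ takes each of the values $\pm1$ on $2^{|S|-1}$ points of $\{0,1\}^S$. Choose a set $X$ of $|t|$ such points at which $\chi_S$ has the sign of $t$. Let $g_{S,t}(x)=1$ exactly when the restriction of $x$ to $S$ lies in $X$. This function depends only on the coordinates in $S$, so it is a combination of the $\chi_{S'}$ with $S'\subseteq S$. The coefficient of $\chi_{S'}$ is $2^{-|S|}\sum_{x\in X}\chi_{S'}(x)$. It equals $t2^{-|S|}$ for $S'=S$, and it always has absolute value at most $1$. Thus $|c_{S'}|\le2^{|S'|}$, and these bounds sum to at most $3^{|S|}$.
\end{proof}

In the language of \cite{BT}, for $t\neq0$ the support of $g_{S,t}$ is a combinatorial design in $Q_s$ that averages every $\Lambda_j$ with $j>|S|$. Modulo $\Lambda_0\oplus\dots\oplus\Lambda_{|S|-1}$, the $0/1$-vectors $g_{S,t}$ form an arithmetic progression. A typical $S$ has about $s/2$ elements, so the length of this progression is about the square root of the number $2^s$ of coordinates.

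\begin{example}
Let $s=2$ and $S=\{1,2\}$, and list the vertices of $Q_2$ as $00,01,10,11$. For $t=-2,-1,0,1,2$ we may take the vectors
\[
(0,1,1,0),\quad(0,1,0,0),\quad(0,0,0,0),\quad(1,0,0,0),\quad(1,0,0,1).
\]
Their inner products with $\chi_S=(1,-1,-1,1)$ are $-2,-1,0,1,2$. No three vertices of a cube are collinear, but these five become collinear and equally spaced after we project away $\Lambda_0\oplus\Lambda_1$. \qed
\end{example}

\subsection{The structure theorem}

\begin{definition}
Let $R,H,\tau\ge1$ be integers. An \emph{$(r,n,\tau)$-block of width $R$ and height $H$} is a system of $n$ inequalities $a_i\cdot y\le h_i$ in $y\in\RR^r$ such that
\begin{enumerate}
\item $a_i\in\ZZ^r$ and $\|a_i\|_\infty\le R$,
\item $h_i\in\{0,1,\dots,H\}$, and
\item the polyhedron of solutions has at least $\tau$ \emph{simple} vertices, that is, vertices at which exactly $r$ of the inequalities are tight.
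\end{enumerate}
\end{definition}

Note that $n\ge r$ in every block.

\begin{theorem}\label{thm:structure}
Suppose there is an $(r,n,\tau)$-block of width $R$ and height $H$. Let $s,T\ge1$ be integers, and let $K$ be the number of sets $S\subseteq[s]$ with $2^{|S|-1}\ge R$. Put
\[
\Delta=r!\,R^r,\qquad L=8r^2\,3^s\Delta^3H,
\]
and let $b$ be an integer with $2^b>L^sH$. Then
\[
f\bigl(2^srT+3b,\ 2^snT+3b+1\bigr)\ge\tau^{KT}.
\]
\end{theorem}

\begin{proof}
We will define a polyhedron $\Pi\subseteq\RR^{2^sr}$ with at least $\tau^K$ vertices, using at most $2^sn$ inequalities with $0/1$ normals and integer right-hand sides in $[0,L^sH]$. The theorem then follows by applying Lemma~\ref{lem:heights} to the product of $T$ copies of $\Pi$.

\emph{The polyhedron.} View $\RR^{2^sr}$ as the space of $r$-tuples of functions on $\{0,1\}^s$. Call $S\subseteq[s]$ \emph{high} if $2^{|S|-1}\ge R$, and \emph{low} otherwise. High sets are nonempty. The inequalities defining $\Pi$ are the following.
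\begin{enumerate}
\item For each low $S$ and each $c\in[r]$, we require $\xi\cdot u\le0$, where $u$ has the monomial $\prod_{i\in S}x_i$ in position $c$ and the zero function in all other positions.
\item For each high $S$ and each $i\in[n]$, we require $\xi\cdot u_{S,i}\le L^{|S|}h_i$, where $u_{S,i}=(g_{S,a_{i1}},\dots,g_{S,a_{ir}})$ is given by Lemma~\ref{lem:junta}.
\end{enumerate}
There are at most $2^sn$ inequalities, because $r\le n$.

For $\xi=(\xi_1,\dots,\xi_r)$ and $S\subseteq[s]$, define
\[
y_S=2^{-|S|}(\xi_1\cdot\chi_S,\dots,\xi_r\cdot\chi_S)\in\RR^r.
\]
The map $\xi\mapsto(y_S)_S$ is a linear bijection. Subsets of low sets are low, so the monomials of the low sets and the characters of the low sets span the same space. Thus all inequalities in (1) are tight if and only if $y_S=0$ for every low $S$. For high $S$, Lemma~\ref{lem:junta} gives
\begin{equation}\label{eq:triangular}
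\xi\cdot u_{S,i}=a_i\cdot y_S+\rho_{S,i},\qquad|\rho_{S,i}|\le r3^s\max_{S'\subsetneq S}\|y_{S'}\|_\infty,
\end{equation}
where $\rho_{S,i}$ is a linear function of the $y_{S'}$ with $S'\subsetneq S$.

\emph{Estimates for the block.} Let $B\subseteq[n]$ index the tight inequalities at a simple vertex of the block. Let $A_B$ be the invertible matrix with rows $a_i$, $i\in B$, and let $h_B=(h_i)_{i\in B}$. Its determinant is a nonzero integer of absolute value at most $\Delta$, and its cofactors are at most $(r-1)!R^{r-1}$ in absolute value. Therefore, for all $v\in\RR^r$ and $i\in[n]$,
\begin{equation}\label{eq:cramer}
\|A_B^{-1}v\|_\infty\le\frac{\Delta}{R}\|v\|_\infty,\qquad|a_i\cdot A_B^{-1}v|\le r\Delta\|v\|_\infty.
\end{equation}
For $i\notin B$, the slack of inequality $i$ at this vertex is a positive integer multiple of $1/|\det A_B|$, so
\begin{equation}\label{eq:slack}
h_i-a_i\cdot A_B^{-1}h_B\ge1/\Delta.
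\end{equation}

\emph{The vertices.} For each high $S$ choose a simple vertex of the block, with tight set $B(S)$. There are at least $\tau^K$ ways to do this. Require equality in all of (1), and in (2) for every high $S$ and every $i\in B(S)$. By \eqref{eq:triangular} this linear system is triangular and has a unique solution $\xi$. Namely, $y_S=0$ for low $S$, and
\begin{equation}\label{eq:solution}
y_S=A_B^{-1}\bigl(L^{|S|}h_B-\rho_{S,B}\bigr)
\end{equation}
for high $S$, where $B=B(S)$ and $\rho_{S,B}=(\rho_{S,i})_{i\in B}$.

We show by induction on $j=|S|$ that $\|y_S\|_\infty\le2\Delta HL^j$, and that for high $S$ the inequalities in (2) with $i\notin B(S)$ are strict. For low $S$ there is nothing to prove. For high $S$, the induction hypothesis and \eqref{eq:triangular} give
\[
|\rho_{S,i}|\le2r3^s\Delta HL^{j-1}=\frac{L^j}{4r\Delta^2}\qquad\text{for all }i\in[n].
\]
By \eqref{eq:cramer} and \eqref{eq:solution}, $\|y_S\|_\infty\le\Delta(H+\frac14)L^j\le2\Delta HL^j$. For $i\notin B$, the estimates \eqref{eq:cramer} and \eqref{eq:slack} give
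\begin{align*}
L^jh_i-\xi\cdot u_{S,i}&=L^j\bigl(h_i-a_i\cdot A_B^{-1}h_B\bigr)+a_i\cdot A_B^{-1}\rho_{S,B}-\rho_{S,i}\\
&\ge\frac{L^j}{\Delta}-(r\Delta+1)\frac{L^j}{4r\Delta^2}\ \ge\ \frac{L^j}{2\Delta}\ >\ 0.
\end{align*}
This completes the induction.

So $\xi\in\Pi$, and $\xi$ is a vertex because its tight inequalities determine it. These tight inequalities also determine every $B(S)$. Different choices therefore give different vertices.
\end{proof}

We will use Theorem~\ref{thm:structure} in the following form. It says that $d/r$ copies of a block fit into dimension $d$ with almost no waste, provided the width of the block is somewhat less than $\sqrt{d/r}$.

\begin{corollary}\label{cor:blocks}
Fix $0<\eps<1/2$. There is a constant $C_\eps$ such that the following holds for all sufficiently large $d$. Suppose there is an $(r,n,\tau)$-block of width $R$ and height $H$ with
\[
r\le d^{1-\eps},\qquad R\le(d/r)^{1/2-\eps},\qquad\log H\le d^{1-\eps}.
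\]
Then for every $N\ge1+dn/r$,
\[
\log f(d,N)\ge\Bigl(1-\frac{C_\eps}{\log^2d}\Bigr)\frac dr\log\tau.
\]
\end{corollary}

\begin{proof}
All asymptotic estimates in this proof depend only on $\eps$. Let $s$ be the largest integer with $2^s\le d/(r\log^2d)$. Since $d/r\ge d^\eps$, we have
\[
s=(1-o(1))\log_2(d/r)\ge\frac\eps2\log_2d.
\]
In the notation of Theorem~\ref{thm:structure},
\[
\log L=O(s+r\log(2rR)+\log H)=O(d^{1-\eps}\log d),
\]
so we can take $b=O(d^{1-\eps}\log^2d)$. Let $T=\lfloor(d-3b)/(2^sr)\rfloor$. Then
\[
d-3b\ \ge\ 2^srT\ \ge\ d-3b-2^sr\ \ge\ d\bigl(1-O(1/\log^2d)\bigr).
\]

If $|S|\ge(1-\eps)s/2$ and $d$ is large, then $|S|-1\ge(\frac12-\eps)\log_2(d/r)$, and so $2^{|S|-1}\ge R$. Hoeffding's inequality gives $K\ge2^s(1-e^{-\eps^2s/2})$. The term $e^{-\eps^2s/2}$ is at most a fixed negative power of $d$. Hence $KT\ge(1-O(1/\log^2d))\,d/r$.

Now apply Theorem~\ref{thm:structure}, and raise the dimension to $d$ using \eqref{eq:pyramid}. The resulting polytope has at least $\tau^{KT}$ facets. Its number of vertices is at most
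\[
(2^snT+3b+1)+(d-2^srT-3b)=d+1+2^sT(n-r)\le1+\frac{dn}{r}.\qedhere
\]
\end{proof}

\subsection{Related constructions}
The observation behind Lemma~\ref{lem:junta}, that the leading coefficient of a Boolean function can be prescribed freely, goes back to the coin weighing matrices of Lindstr\"om \cite{Lin}; see also Cantor and Mills \cite{CM}. H{\aa}stad \cite{Has} and Alon and V\~u \cite{AV} used related triangular systems, indexed by subsets, to build threshold gates with huge weights and ill-conditioned $0/1$-matrices. In those works the outcome is a single matrix or hyperplane. Here we keep many functions at every level at once, so that each level contributes an independent choice to a facet.

Spending a small number of extra coordinates in order to obtain many facets, as in Lemma~\ref{lem:heights}, is in the spirit of Castillo and Ferroni \cite{CF}. Their factorial count comes from the combinatorics of permutohedra, which also lies behind the factorial in Lemma~\ref{lem:grid} below. We claim no novelty for these ingredients on their own.

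\section{Moment Curves and Grids}\label{sec:families}

Both of our families of blocks come from classical triangulations.

\subsection{Moment curve blocks}
The first family is given by the lower facets of a cyclic polytope. We place the nodes at fractions rather than at integers, since there are about $M^2$ fractions with numerator and denominator at most $M$. This is what allows $N$ to go up to $d^2$.

\begin{lemma}\label{lem:moment}
Let $r\ge2$ be even, let $n\ge r$, and put $M=\lceil\sqrt{3n}\rceil$. There is an $(r,n,\tau)$-block of width $M^{r-1}$ and height $M!\,M^r$ with $\tau=\binom{n-r/2}{r/2}$.
\end{lemma}

\begin{proof}
At most $\sum_{k\ge2}M^2/k^2<2M^2/3$ of the pairs in $[M]^2$ have a common factor. So there are $n$ distinct fractions $\theta_1<\dots<\theta_n$ of the form $\theta_i=q_i/p_i$ with $p_i,q_i\in[M]$. Set
\[
a_i=p_i^{r-1}(1,\theta_i,\dots,\theta_i^{r-1}),\qquad h_i=M!\,p_i^{r-1}\theta_i^r=\frac{M!\,q_i^r}{p_i}.
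\]
These are integral and satisfy the stated bounds. The inequality $a_i\cdot y\le h_i$ says that the polynomial
\[
\pi_y(\theta)=M!\,\theta^r-\sum_{c=1}^ry_c\theta^{c-1}
\]
is nonnegative at $\theta_i$.

There are $\binom{n-r/2}{r/2}$ ways to choose $r/2$ disjoint pairs $\{i,i+1\}$ in $[n]$. For each choice there is a unique $y$ such that $\pi_y$ vanishes at the $r$ chosen nodes, namely the one with $\pi_y=M!\prod(\theta-\theta_i)(\theta-\theta_{i+1})$. Each quadratic factor is positive at every node that was not chosen. So $y$ is a simple vertex, and different choices give different vertices.
\end{proof}

\subsection{Grid blocks}
When $N$ is very large we can afford all lattice points of a box, with its standard triangulation into unimodular simplices.

\begin{lemma}\label{lem:grid}
For $r\ge2$ and $R\ge1$ there is an $(r,n,\tau)$-block of width $R$ and height $r^2R^2$ with $n=(R+1)^{r-1}$ and $\tau=(r-1)!\,R^{r-1}$.
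\end{lemma}

\begin{proof}
Index the inequalities by $x\in\{0,\dots,R\}^{r-1}$. With the convention $x_0=0$, set
\[
a_x=(1,x),\qquad h_x=\sum_{0\le i<j\le r-1}(x_i-x_j)^2.
\]
Choose $z\in\{0,\dots,R-1\}^{r-1}$ and a permutation $\sigma$ of $[r-1]$. Let $X$ consist of the $r$ affinely independent points $z+e_{\sigma(1)}+\dots+e_{\sigma(k)}$, $0\le k\le r-1$. On $X$, each difference $x_i-x_j$ takes exactly two values, which are consecutive integers $c_{ij}$ and $c_{ij}+1$. The function
\[
G(x)=\sum_{0\le i<j\le r-1}(x_i-x_j-c_{ij})(x_i-x_j-c_{ij}-1)
\]
has the form $h_x-a_x\cdot y$ for some $y\in\RR^r$. Each summand is nonnegative at integer points, and $G$ vanishes on $X$.

Conversely, suppose that $x$ is an integer point with $G(x)=0$. The summands with $i=0$ show that $x-z\in\{0,1\}^{r-1}$. The other summands show that the coordinates of $x-z$ are nonincreasing in the order $\sigma(1),\dots,\sigma(r-1)$. So $x\in X$. Thus $y$ is a simple vertex with tight set $X$, and $X$ determines $z$ and $\sigma$.
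\end{proof}

\section{The Maximum Number of Facets}\label{sec:count}

We begin with the smallest moment curve blocks, those with $r=2$.

\begin{lemma}\label{lem:planar}
Fix $0<\gamma<1$. If $d\to\infty$, $N/d\to\infty$ and $N\le d^{2-\gamma}$, then
\[
\log f(d,N)\ge\frac d2\log\frac{2N}{d}-o(d).
\]
\end{lemma}

\begin{proof}
Take $r=2$ and $n=\lfloor2(N-1)/d\rfloor\le2d^{1-\gamma}$ in Lemma~\ref{lem:moment}. The block has $\tau=n-1=(1-o(1))2N/d$. Its width is $O(d^{1/2-\gamma/2})$, and its height $H$ satisfies $\log H=O(\sqrt d\log d)$. So Corollary~\ref{cor:blocks} applies with $\eps=\gamma/3$. Since $\log\tau=O(\log d)$, the error term in that corollary is $O(d/\log d)$.
\end{proof}

\begin{theorem}\label{thm:main}
As $d\to\infty$, uniformly for $d<N\le2^d$,
\[
\log f(d,N)=(1+o(1))\min\Bigl\{\log\Phi(d,N),\ \frac d2\log(d\log N)\Bigr\}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:ubt} and Proposition~\ref{prop:width}. Suppose the lower bound is not uniform. Then it fails by a constant factor along some sequence of pairs $(d,N)$ with $d\to\infty$. Put $m=N-d$. After passing to a subsequence, we may assume that
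\[
\frac md\to\mu\in[0,\infty]\qquad\text{and}\qquad\frac{\log\log N}{\log d}\to\beta\in[0,1].
\]
It is enough to prove the lower bound along such a sequence. There are four cases.

\emph{Case 1: $\mu=0$.} By \eqref{eq:ubt},
\[
\log\Phi(d,N)\le\log2+m\log\frac{e(d+m)}{m}=(1+o(1))\,m\log\frac dm.
\]
Proposition~\ref{prop:few} gives $\log f(d,N)\ge m\log(d/m)$.

\emph{Case 2: $0<\mu<\infty$.} By \eqref{eq:ubt} and Stirling's formula, $d^{-1}\log\Phi(d,N)$ tends to
\[
\psi(\mu)=(\mu+\tfrac12)\log(\mu+\tfrac12)-\mu\log\mu+\tfrac12\log2>0.
\]
Fix an even $r$, and use the block of Lemma~\ref{lem:moment} with $n=r+\lceil\mu r\rceil-1$. This block does not depend on $d$. Since $n/r<1+\mu$, we have $N\ge1+dn/r$ for large $d$. Corollary~\ref{cor:blocks} gives
\[
\liminf\frac{\log f(d,N)}{d}\ge\frac1r\log\binom{r/2+\lceil\mu r\rceil-1}{r/2}.
\]
As $r\to\infty$, the right-hand side tends to $\psi(\mu)$.

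\emph{Case 3: $\mu=\infty$ and $\beta=0$.} By \eqref{eq:ubt2}, the minimum in the theorem is at most
\[
(1+o(1))\,\frac d2\,\min\{\log(N/d),\log d\}.
\]
Fix $0<\gamma<1$, and apply Lemma~\ref{lem:planar} with $\min\{N,\lfloor d^{2-\gamma}\rfloor\}$ in place of $N$. Since $f$ is nondecreasing in $N$, this gives
\[
\log f(d,N)\ge(1-\gamma-o(1))\,\frac d2\,\min\{\log(N/d),\log d\}.
\]
Now let $\gamma\to0$.

\emph{Case 4: $\beta>0$.} Here $\frac d2\log(d\log N)=(\frac{1+\beta}{2}+o(1))\,d\log d$. Fix $0<\eps<\beta/2$, and use the block of Lemma~\ref{lem:grid} with
\[
r=\lfloor d^{\beta-\eps}\rfloor,\qquad R=\lfloor(d/r)^{1/2-\eps}\rfloor.
\]
For large $d$ it meets the hypotheses of Corollary~\ref{cor:blocks}. Moreover,
\[
\log(1+dn/r)=O(d^{\beta-\eps}\log d),
\]
which is smaller than $\log N=d^{\beta+o(1)}$. Since $r^{-1}\log\tau=(1-o(1))(\log r+\log R)$, we obtain
\[
\liminf\frac{\log f(d,N)}{d\log d}\ge(\beta-\eps)+(1-\beta+\eps)\Bigl(\frac12-\eps\Bigr).
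\]
As $\eps\to0$, the right-hand side tends to $(1+\beta)/2$.
\end{proof}

Below $d^2$ vertices, the same constructions come within a single exponential factor of the cyclic polytope.

\begin{theorem}\label{thm:fine}
Fix $0<\gamma<1$. Uniformly for $d<N\le d^{2-\gamma}$,
\[
e^{-d/2-o(d)}\,\Phi(d,N)\le f(d,N)\le\Phi(d,N).
\]
If $N=O(d)$, then $f(d,N)=e^{-o(d)}\Phi(d,N)$.
\end{theorem}

\begin{proof}
If $N=O(d)$, then $\log\Phi(d,N)=O(d)$ by \eqref{eq:ubt2}, and the second claim follows from Theorem~\ref{thm:main}. For the first claim we may pass to a subsequence along which $N/d$ is either bounded or tends to infinity. The bounded case has just been treated. In the other case, compare Lemma~\ref{lem:planar} with \eqref{eq:ubt2}.
\end{proof}

\begin{remark}
For $N\le2^{d-1}$, Theorem~\ref{thm:main} also holds for polytopes with \emph{exactly} $N$ vertices. Place a polytope attaining $f(d-1,N-1)$ in the hyperplane $x_d=0$, and add $0/1$-points with $x_d=1$ until there are $N$ vertices. Each facet of the bottom face lies in one further facet of the new polytope, and these facets are distinct. Replacing $(d,N)$ by $(d-1,N-1)$ changes the right-hand side of \eqref{eq:main} only by a factor $1+o(1)$. Some restriction on $N$ is needed, since the only $0/1$-polytope with exactly $2^d$ vertices is the cube.
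\end{remark}

Theorem~\ref{thm:main} determines only the leading term of $\log f(d,N)$. We expect the two upper bounds in Section~\ref{sec:designs} to be sharp up to a single exponential factor throughout.

\begin{conjecture}
There is a constant $c>0$ such that, for all $2d\le N\le2^d$,
\[
f(d,N)\ge\bigl(c\min\{N/d,\ d\log N\}\bigr)^{d/2}.
\]
\end{conjecture}

Theorem~\ref{thm:fine} proves this for $N\le d^{2-\gamma}$, and \cite{CF} proves it for $N=2^d$. In between, one obstacle is the size of the grid blocks. They have $\exp(O(r\log d))$ inequalities, and to reach the conjectured bound by our method one would want blocks with comparably many simple vertices and only $e^{O(r)}d^{O(1)}$ inequalities.

\end{document}
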